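\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Otop}{\mathcal O^{\mathrm{top}}}
\newcommand{\TAF}{\mathrm{TAF}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\tpi}{\widetilde\pi}

\begin{document}
\title{Anderson duality for topological automorphic forms}
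\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Anderson dual of the height $n$ spectrum $\TAF$ attached by Behrens and Lawson to a compact unitary Shimura variety and a prime $p$. For every $n$ and $p$, we show that the dual is $\Sigma^{-n-1}\TAF$ up to an invertible module of finite order. When $n<2p$ and the level is small, this module is trivial, so that $\TAF$ is Anderson self-dual. In the same range we determine all the levels at which self-duality holds, except when $p$ is odd and $n=2p-2$.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper extends the Anderson self-duality of real $K$-theory and of topological modular forms to every chromatic height. The analogues of these spectra in height $n$ are the spectra of topological automorphic forms of Behrens and Lawson \cite{BL}. We treat those attached to division algebras, for which the Shimura variety is compact. We first show that the Anderson dual is an invertible module and compute its homotopy sheaves. We then ask when this module is a suspension of the ring.

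In height one, Anderson showed that the dual of $KO$ is $\Sigma^4KO$; see \cite{HSt}. In height two, Stojanoska \cite{Sto} used Serre duality to show that the dual of $\mathrm{Tmf}[1/2]$ is $\Sigma^{21}\mathrm{Tmf}[1/2]$, which explains a duality found by Mahowald and Rezk \cite{MR}. Meier \cite{Mei} determined the self-dual spectra among the $\mathrm{Tmf}_1(N)$. For further examples of height two, including spectra attached to Shimura curves of small discriminant, see \cite{GS}. In higher heights there is the $K(n)$-local duality of Gross and Hopkins \cite{GH,Str}, which was studied for higher real $K$-theories in \cite{BBS,Dev,HLS}. It sees only the finitely many points of height $n$ on the Shimura variety. To our knowledge, the Anderson dual of $\TAF$ itself was not known to be invertible, or to be a suspension, for any $n\ge3$.

\subsection{Main results}
We begin with the notation needed for the statements.

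Let $F$ be an imaginary quadratic field in which $p$ splits. Let $B$ be a central division algebra of degree $n\geq2$ over $F$, split above $p$, which is part of a PEL datum of signature $(1,n-1)$ as in Section \ref{sec moduli}. For a level $K$ prime to $p$, the Shimura stack $X_K$ is smooth and proper of relative dimension $n-1$ over $\ZZ_p$. It carries a $p$-divisible group $\GG$ of dimension $1$ and height $n$, which gives rise to the $p$-complete $E_\infty$-ring $\TAF(K)$.

We call $X_K$ \emph{tame} if no geometric point has an automorphism of order $p$. We write $\delta$ for the inverse of the determinant of the de Rham bundle of $\GG$. By Proposition \ref{prop delta}, it has finite order $e_K$ in $\Pic(X_K)$. It is trivial exactly when the arithmetic groups uniformizing $X_K(\CC)$ consist of elements of reduced norm one. If $K$ is \emph{small} in the sense of Definition \ref{def small}, for example a principal congruence subgroup of level $N\geq 3$, then $X_K$ is tame and $\delta$ is trivial.

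Let $Y$ be a module over the $p$-complete sphere. For an injective $\ZZ_p$-module $D$, there is a dual $I_DY$ with $\pi_jI_DY=\Hom_{\ZZ_p}(\pi_{-j}Y,D)$. The \emph{Anderson dual} $IY$ is the fiber of $I_{\QQ_p}Y\to I_{\QQ_p/\ZZ_p}Y$. The functor $I$ takes colimits to limits, and there is a natural exact sequence
\begin{equation}\label{eq anderson}
0\longrightarrow\Ext^1_{\ZZ_p}(\pi_{-j-1}Y,\ZZ_p)\longrightarrow\pi_jIY\longrightarrow\Hom_{\ZZ_p}(\pi_{-j}Y,\ZZ_p)\longrightarrow0 .
\end{equation}
The object that we study is the $\TAF(K)$-module
\begin{equation*}
J_K=\Sigma^{n+1}I\,\TAF(K).
\end{equation*}

Finally, for $k\geq1$, let $w_k$ be the largest power of $p$ dividing $a^k-1$ for all integers $a$ prime to $p$, and put
\begin{equation*}
m=\prod_{1\le k\le (n-2)/2}w_k .
\end{equation*}
We have $w_k>1$ exactly when $p-1$ divides $k$. Hence $m=1$ exactly when $n<2p$.

\begin{theorem}[Invertibility]\label{main1}
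For every $n$, $p$ and $K$, the $\TAF(K)$-module $J_K$ is invertible and has finite order in $\Pic(\TAF(K))$. If $X_K$ is tame, this order divides $e_Km$.
\end{theorem}

\begin{theorem}[Self-duality]\label{main2}
\begin{enumerate}
\item Suppose that $n<2p$, that $X_K$ is tame and that $\delta$ is trivial. Then there is an equivalence of $\TAF(K)$-modules
\begin{equation*}
I\,\TAF(K)\simeq\Sigma^{-n-1}\TAF(K).
\end{equation*}
In particular, when $n<2p$ this holds for every small $K$.
\item Conversely, for any $n$ and $p$, suppose that $I\,\TAF(K)\simeq\Sigma^c\TAF(K)$ as modules. Then $c=-n-1$ and $\delta$ is trivial. If $p=2$, or if $n<2p$ and $n\neq2p-2$, then $X_K$ is also tame.
\end{enumerate}
\end{theorem}

For instance, at small level the spectra of heights $2$ and $3$ are self-dual at every prime, with shifts $-3$ and $-4$. Those of heights $4$ and $5$ are self-dual at every odd prime. On the other hand, if $p=2$ and $-1\in K$, then $\TAF(K)$ is not self-dual in any height.

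Two cases are not decided here. For $n\geq2p$ and small $K$, we bound the order of $J_K$ but do not know whether $J_K$ is trivial. For $p$ odd and $n=2p-2$, we do not know whether tameness is necessary.

\subsection{Application to universal coefficients}
Self-duality allows one to compute $\TAF$-cohomology from $\TAF$-homology by homological algebra over $\ZZ_p$, in place of the ring $\pi_*\TAF$.

\begin{corollary}\label{cor uct}
Under the hypotheses of Theorem \ref{main2}(1), write $R=\TAF(K)$. For every spectrum $Y$, there is a natural exact sequence
\begin{equation*}
0\longrightarrow\Ext^1_{\ZZ_p}(R_{k+n}Y,\ZZ_p)\longrightarrow R^kY\longrightarrow\Hom_{\ZZ_p}(R_{k+n+1}Y,\ZZ_p)\longrightarrow0 .
\end{equation*}
\end{corollary}

Two forms of the duality hold without the inequality $n<2p$.

\begin{corollary}\label{cor all}
Let $K$ be small, let $n$ be arbitrary, and write $R=\TAF(K)$.
\begin{enumerate}
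\item Let $Y$ be a finite $p$-local spectrum of type $h\geq\max(1,n-2p+2)$, with Spanier--Whitehead dual $Y^\vee$. Then $I_{\QQ_p/\ZZ_p}(R\otimes Y)\simeq\Sigma^{-n}R\otimes Y^\vee$ as $R$-modules.
\item If $p$ is odd, there is an invertible $R$-module $L$, with the same homotopy sheaves as $R$, such that $IL\simeq\Sigma^{-n-1}L$.
\end{enumerate}
\end{corollary}

\subsection{Idea of the proof and organization}
Let $\omega$ be the line bundle of invariant differentials of $\GG$. The determinant of the Kodaira--Spencer map identifies the dualizing sheaf of $X_K$ with $\omega^n\otimes\delta$. In very positive and very negative degrees, the homotopy groups of $\TAF$ at small level are single coherent cohomology groups. Thus Serre duality determines the homotopy sheaves of $J_K$, and no knowledge of the intermediate cohomology is needed. The obstructions to trivializing $J_K$ lie in subquotients of $H^{2k+1}(X_K,\omega^k)$. The classical eigenvalue argument for Adams operations shows that they are killed by $w_k$. For the converse, we localize at a point of height $n$ and compare with the shifts computed in \cite{BBS,HLS}.

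In \S\ref{sec Sh}, we recall the Shimura stacks and their spectra. In \S\ref{sec KS}, we compute the dualizing sheaf, establish descent for modules by the method of Mathew and Meier \cite{MM}, and prove that $J_K$ is invertible. In \S\ref{sec comparison}, we study the obstructions and complete the proofs.

\section{Unitary Shimura varieties and their spectra}\label{sec Sh}
We recall the moduli problem and the construction of $\TAF$, following \cite{BL}. We write $\otimes$ for the smash product, $L_n$ for $E(n)$-localization, and $M_n$ for the fiber of $L_n\to L_{n-1}$.

\subsection{Moduli interpretation and integral model}\label{sec moduli}
Write $p=u\bar u$ in $F$. Let $B$ be a central simple $F$-algebra of degree $n$, split at $u$ and $\bar u$, with a positive involution $*$ of the second kind. Let $\OO_B$ be a maximal order such that $\OO_{B,(p)}$ is stable under $*$. Equip $V=B$ with a nondegenerate alternating $*$-Hermitian form of signature $(1,n-1)$, self-dual at $p$, and denote its similitude group by $GU$.

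\begin{assumption}
$B$ is a division algebra and $n\geq2$.
\end{assumption}

For a compact open subgroup $K\subset GU(\mathbb A^{p,\infty})$, the stack $X_K$ over $\ZZ_p$ classifies tuples $(A,\lambda,i,\eta_K)$ up to prime-to-$p$ isogeny. Here $A$ is an abelian scheme of dimension $n^2$, $\lambda$ is a prime-to-$p$ polarization, $i$ is a compatible action of $\OO_{B,(p)}$, and $\eta_K$ is a level structure. Fix a rank one idempotent $\epsilon\in\OO_{B,u}\cong\mathrm M_n(\ZZ_p)$. The $p$-divisible group
\begin{equation*}
\GG=\epsilon A[u^\infty]
\end{equation*}
has height $n$ and is required to have dimension $1$. The polarization gives $A[p^\infty]\cong\GG^n\times(\GG^\vee)^n$.

\begin{definition}\label{def small}
We call $K$ small if it stabilizes a lattice $\Lambda\subset V\otimes\mathbb A^{p,\infty}$ and acts trivially on $\Lambda/N\Lambda$ for some integer $N\geq3$ prime to $p$.
\end{definition}

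We use the following facts; see \cite[Chapters 6 and 7]{BL} and \cite[Section 5]{Kot}. For small $K$, the stack $X_K$ is a nonempty smooth projective scheme of relative dimension $n-1$ over $\ZZ_p$. Every $K$ has a small open normal subgroup $K'$, and $X_K=[X_{K'}/(K/K')]$. By Serre--Tate theory, $\GG$ is a universal deformation at every closed point. In particular, for $1\leq h\leq n$, the locus of the special fiber where the formal group $\widehat\GG$ has height at least $h$ has dimension at most $n-h$.

The assumption on $B$ has the following consequence for automorphisms.

\begin{lemma}\label{lem aut}
Let $g\neq1$ be an automorphism of a geometric point $x$ of $X_K$. Then $g-1$ is a quasi-isogeny of $A_x$. In particular, $g$ acts nontrivially on $\widehat\GG_x$ if $x$ has characteristic $p$, and nontrivially on $\omega_x$ if $x$ has characteristic zero.
\end{lemma}

\begin{proof}
Let $A'$ be the image of an integral multiple of $g-1$. It is a nonzero abelian subvariety on which $B$ acts up to isogeny. For a finite place $v\nmid p$ of $F$, the rational Tate module $V_vA'$ has dimension $\dim A'$ over $F_v$. It is a $B_v$-module, so $\dim A'$ is divisible by $n$ times the index of $B_v$. Since $B$ is a division algebra and is split above $p$, the least common multiple of these indices is $n$. Hence $n^2$ divides $\dim A'$, and $A'=A_x$.
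\end{proof}

\subsection{Topological automorphic forms}\label{sec taf}
We use the following form of Lurie's theorem. It is stated in \cite[Theorem 8.1.4]{BL}, and a complete proof is given in \cite{Dav}.

\begin{theorem}[Lurie]
There is an \'etale sheaf $\Otop$ of $E_\infty$-rings on the $p$-adic completion of $X_K$, with $\pi_{2j}\Otop=\omega^j$ and $\pi_{2j+1}\Otop=0$. Its sections over an affine object are Landweber exact, with formal group $\widehat\GG$. The sheaf and these identifications are functorial in the pair $(X_K,\GG)$.
\end{theorem}

By definition, $\TAF(K)$ is the ring of global sections of $\Otop$. For the rest of the paper, fix a small open normal subgroup $K'\subset K$, with $K'=K$ if $K$ is small, and put
\begin{gather*}
H=K/K',\qquad X'=X_{K'},\qquad X=X_K,\qquad d=n-1,\\
T=\TAF(K'),\qquad R=\TAF(K)=T^{hH}.
\end{gather*}
We need three properties of $T$.

First, multiplication by $a\in\ZZ_p^\times$ is an automorphism of $\GG$ over the identity of $X$. By functoriality, $H\times\ZZ_p^\times$ acts on $T$. The element $a$ acts by the Adams operation $\psi^a$, which is multiplication by $a^j$ on $\pi_{2j}\Otop$; see \cite{Dav}.

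Second, by the theorem on formal functions, the multiplicative descent spectral sequence has the form
\begin{equation}\label{eq dss}
H^s(X',\omega^j)\Longrightarrow\pi_{2j-s}T,\qquad0\leq s\leq d .
\end{equation}

Third, $T$ is $E(n)$-local, and there is a natural equivalence
\begin{equation}\label{eq Kn}
L_{K(n)}T\simeq\prod_xE(k(x),\widehat\GG_x);
\end{equation}
see \cite[Chapter 14]{BL}. Here $x$ runs through the finitely many closed points of $X'$ where $\widehat\GG$ has height $n$, and $E(k,\Gamma)$ is the Lubin--Tate spectrum of a formal group $\Gamma$ over a perfect field $k$.

\section{Kodaira--Spencer map and the dualizing module}\label{sec KS}
We express the dualizing sheaf of $X$ in terms of $\omega$, and then transfer this computation to the Anderson dual.

\subsection{Kodaira--Spencer map}
The results of this subsection are well known in substance, and we include proofs in the form that we need. We take the determinant of the Kodaira--Spencer map and control the comparison over $\ZZ_p$ in codimension one. For this method on quaternionic and balanced PEL Shimura varieties, including ramified primes, see Yuan \cite{Yuan} and Guo \cite[Section 3]{Guo}.

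Let $\mathcal M$ be the direct summand of $H^1_{\mathrm{dR}}(A/X)$ cut out by $\epsilon$. It has rank $n$, and its Hodge filtration is
\begin{equation*}
0\longrightarrow\omega\longrightarrow\mathcal M\longrightarrow\mathcal Q\longrightarrow0,\qquad\mathcal Q=\mathrm{Lie}(\GG^\vee).
\end{equation*}
We put $\delta=(\det\mathcal M)^{-1}$, so that $\det\mathcal Q^\vee\cong\omega\otimes\delta$. The Gauss--Manin connection gives the Kodaira--Spencer map $\omega\otimes\mathcal Q^\vee\to\Omega^1_{X/\ZZ_p}$, which is an isomorphism by \cite[Proposition 2.3.5.2]{Lan}. Its determinant is an isomorphism
\begin{equation}\label{eq KS}
\omega^{n}\otimes\delta\cong\omega^{n-1}\otimes\det\mathcal Q^\vee\xrightarrow{\ \sim\ }\Omega^d_{X/\ZZ_p}.
\end{equation}

Fix an embedding $\QQ_p\to\CC$. The orbifold $X(\CC)$ is a finite union of quotients of the complex ball by groups $\Gamma_i$; see \cite[Section 8]{Kot}. For a point $x$ of the $i$-th component, $\Gamma_i$ acts by $B$-linear automorphisms on $H_1(A_x,\QQ)$ and preserves a lattice. The $B$-linear endomorphisms of this space form a central simple $F$-algebra of degree $n$, whose reduced norm we denote by $\Nrd$.

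\begin{proposition}\label{prop delta}
\begin{enumerate}
\item The line bundle $\delta^j$ is trivial on $X$ if and only if $\Nrd(\gamma)^j=1$ for all $i$ and all $\gamma\in\Gamma_i$.
\item The order $e_K$ of $\delta$ divides $|\OO_F^\times|$, and it equals $1$ if $K$ is small.
\item The line bundle $\omega$ is ample on $X'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) On the $i$-th component, $\delta$ is the flat line bundle whose monodromy is $\Nrd$, composed with a complex embedding of $F$. Since $\Gamma_i$ preserves a lattice, $\Nrd$ takes values in the finite group $\OO_F^\times$. A flat line bundle with finite monodromy on a compact connected orbifold has a nonzero holomorphic section only if the monodromy is trivial. Thus, by GAGA, the stated condition is equivalent to the triviality of $\delta^j$ on $X_\CC$.

Suppose that it holds, and let $Z$ be a connected component of $X$. By flat base change, $H^0(Z_{\QQ_p},\delta^j)$ is a line over the field $H^0(Z_{\QQ_p},\OO)$, and any nonzero element $s$ trivializes $\delta^j$ on $Z_{\QQ_p}$. Since $Z$ is connected, smooth and proper over $\ZZ_p$, its special fiber is integral and is the divisor of $p$. After multiplying $s$ by a power of $p$, we may assume that $s$ has order zero along this fiber. Then $s$ has no zero or pole in codimension one, so it trivializes $\delta^j$ on the normal stack $Z$.

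(2) The first assertion follows from (1). If $K$ is small, the eigenvalues of $\gamma\in\Gamma_i$ are algebraic integers congruent to $1$ modulo $N$. So $\Nrd(\gamma)$ is a root of unity congruent to $1$ modulo $N\geq3$, and therefore equals $1$.

(3) The determinant of the Hodge bundle of $A$ is ample on $X'$ by \cite[Theorem 7.2.4.1]{Lan}. It is isomorphic to $(\omega\otimes\det\mathcal Q^\vee)^n\cong\omega^{2n}\otimes\delta^n$, and $\delta$ is trivial on $X'$.
\end{proof}

By Serre vanishing and Serre duality over $\ZZ_p$, for $j\gg0$ the cohomology of $\omega^j$ is concentrated in degree $0$, and that of $\omega^{-j}$ is concentrated in degree $d$. Moreover, $H^d(X',\omega^{-j})$ is free over $\ZZ_p$ and is dual to $H^0(X',\Omega^d\otimes\omega^j)$. Therefore \eqref{eq dss} gives, for $j\gg0$,
\begin{equation}\label{eq ends}
\begin{aligned}
\pi_{2j}T&=H^0(X',\omega^j),&\qquad\pi_{2j+1}T&=0,\\
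\pi_{-2j-d}T&=H^d(X',\omega^{-j}),&\pi_{-2j-d-1}T&=0.
\end{aligned}
\end{equation}
These identifications respect the action of $H\times\ZZ_p^\times$. They also respect every product whose factors and value lie in these ranges.

\subsection{Descent for modules}
We describe $R$-modules by their localizations on an affine cover of $X'$. This is a version of the affineness and Galois descent theorems of \cite{MM}, and the proof follows theirs. We give the details because $\Otop$ is defined only on the formal completion.

Choose $H$-invariant sections $f_0,\ldots,f_r$ of a large power of $\omega$ on $X'$, with no common zero. They exist because $\omega$ is ample: one takes products over $H$ of sections which do not vanish on a given orbit. By \eqref{eq ends}, we may view them as elements of $\pi_*T$. For a nonempty subset $\alpha\subset\{0,\ldots,r\}$, put $f_\alpha=\prod_{i\in\alpha}f_i$, and let $U_\alpha\subset X'$ be the affine open subscheme where $f_\alpha$ is invertible. For a $T$-module $P$, put $P_\alpha=P[f_\alpha^{-1}]$. Then \eqref{eq ends} gives
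\begin{equation*}
\pi_{2j}T_\alpha=H^0(U_\alpha,\omega^j),\qquad\pi_{2j+1}T_\alpha=0\qquad(j\in\ZZ).
\end{equation*}
The groups $\pi_jP_\alpha$ define a quasi-coherent sheaf $\tpi_jP$ on $X'$, which we call a \emph{homotopy sheaf} of $P$. The group $H\times\ZZ_p^\times$ preserves each $f_i$ up to a unit. So the localizations of an equivariant module are again equivariant.

\begin{lemma}\label{lem zariski}
The natural functor $\Mod(T)\to\lim_\alpha\Mod(T_\alpha)$ is a symmetric monoidal equivalence. In particular, $P\simeq\lim_\alpha P_\alpha$ for every $T$-module $P$.
\end{lemma}

\begin{proof}
The module $T/(f_0,\ldots,f_r)$ is the spectrum of global sections of $\Otop/(f_0,\ldots,f_r)$. It is zero, since locally one of the $f_i$ is a unit. The fiber of $P\to\lim_\alpha P_\alpha$ is the tensor product of $P$ with the fibers of the maps $T\to T[f_i^{-1}]$. The $i$-th of these fibers is built from shifts of $T/f_i$ by colimits. Hence the tensor product vanishes, and the functor is fully faithful. It is essentially surjective because localization commutes with finite limits.
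\end{proof}

Write $\Mod(T)^{hH}$ for the category of $T$-modules with a semilinear action of $H$.

\begin{proposition}\label{prop galois}
For every $P\in\Mod(T)^{hH}$, the norm map $P_{hH}\to P^{hH}$ is an equivalence. The functor $T\otimes_R-$ is a symmetric monoidal equivalence $\Mod(R)\to\Mod(T)^{hH}$, with inverse $P\mapsto P^{hH}$. In particular, $R\to T$ is a faithful $H$-Galois extension.
\end{proposition}

\begin{proof}
Let $\MUP$ be the periodic complex bordism spectrum, an $E_\infty$-ring on which we let $H$ act trivially.

\textbf{Step 1.} We show that $H$ acts freely on $\operatorname{Spec}S$, where $S=\pi_0(\MUP\otimes T_\alpha)$. This is the scheme of coordinates on the formal group of $T_\alpha$ over $U_\alpha$. That formal group has cotangent line $\omega$, and it agrees with $\widehat\GG$ modulo $p$. An element of $H$ fixing a geometric point of $\operatorname{Spec}S$ gives an automorphism of a point of $X$ which acts trivially on the formal group. By Lemma \ref{lem aut}, the element is trivial.

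Thus $S^H\to S$ is an $H$-Galois extension of rings. Consequently, a semilinear $S$-module $W$ has no higher $H$-homology or $H$-cohomology, the norm $W_H\to W^H$ is bijective, and $W=S\otimes_{S^H}W^H$.

\textbf{Step 2.} We prove that the norm is an equivalence. The spectra $Y$ for which the norm of $Y\otimes P_\alpha$ is an equivalence form a thick subcategory. By Step 1, it contains every $Y$ which is a $\MUP$-module in the homotopy category. In particular, it contains $E_n\otimes Y'$ for every spectrum $Y'$. By the theorem of Hopkins and Ravenel \cite[Chapter 8]{Rav}, $L_nS^0$ lies in the thick subcategory generated by these spectra. Since $T$ is $E(n)$-local, we have $L_nS^0\otimes P_\alpha\simeq P_\alpha$. So the norm of $P_\alpha$ is an equivalence. The same holds for the finite limit $P\simeq\lim_\alpha P_\alpha$. It follows that $P\mapsto P^{hH}$ preserves colimits.

\textbf{Step 3.} We prove that $P^{hH}=0$ implies $P=0$. By Step 2, we have $(\MUP\otimes P)_{hH}=0$. Multiply $f_\alpha$ by a power of the periodicity class of $\MUP$ to obtain $f\in\pi_0(\MUP\otimes T)$. The multiplicative norm lifts $\prod_{g\in H}g(f)=f^{|H|}$ to $\pi_0(\MUP\otimes T)^{hH}$. Hence $\MUP\otimes P_\alpha$ is the telescope of an equivariant self-map of $\MUP\otimes P$, and its homotopy orbits vanish. Step 1 now gives $\MUP\otimes P_\alpha=0$. Since $P_\alpha$ is $E(n)$-local, it is zero. By Lemma \ref{lem zariski}, so is $P$.

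Steps 2 and 3 say that the unit is a compact generator of $\Mod(T)^{hH}$. Its endomorphism ring is $R$, so the asserted equivalence follows from \cite[Proposition 7.1.2.7]{HA}. Under this equivalence, the $R$-module $T$ corresponds to the coinduced module $\prod_HT$. Thus $T\otimes_RT\simeq\prod_HT$. The extension is faithful because forgetting the action of $H$ is conservative.
\end{proof}

For $P\in\Mod(T)^{hH}$, the sheaves $\tpi_jP$ descend to $X$. We filter $P^{hH}=\lim_\alpha P_\alpha^{hH}$ by the spectra $\lim_\alpha(\tau_{\geq j}P_\alpha)^{hH}$. This gives a spectral sequence
\begin{equation}\label{eq ss}
E_2^{s,j}(P)=H^s(X,\tpi_jP)\Longrightarrow\pi_{j-s}P^{hH},\qquad d_r:E_r^{s,j}\longrightarrow E_r^{s+r,j+r-1}.
\end{equation}
It is natural for semilinear automorphisms commuting with $H$. The filtration is lax monoidal, so the pairings $E_r(P)\otimes E_r(P')\to E_r(P\otimes_TP')$ satisfy the Leibniz rule.

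\subsection{Homotopy sheaves of the Anderson dual}
Put $J=\Sigma^{n+1}IT$. It is a $T$-module with the contragredient semilinear action of $H\times\ZZ_p^\times$. By Proposition \ref{prop galois}, there are equivalences of $R$-modules $(IT)^{hH}\simeq I(T_{hH})\simeq IR$. Hence
\begin{equation}\label{eq J}
J_K\simeq J^{hH},\qquad T\otimes_RJ_K\simeq J\quad\text{in }\Mod(T)^{hH}.
\end{equation}

\begin{proposition}\label{prop sheaves}
The modules $J$ and $J_K$ are invertible. For $b\geq1$, there are isomorphisms of sheaves on $X$
\begin{equation*}
\tpi_{2j}(J^{\otimes b})\cong\delta^b\otimes\omega^j,\qquad\tpi_{2j+1}(J^{\otimes b})=0,
\end{equation*}
and $\psi^a$ acts on $\tpi_{2j}(J^{\otimes b})$ by $a^{j-bn}$.
\end{proposition}

\begin{proof}
Let $t\gg0$. The groups in the second row of \eqref{eq ends} are free over $\ZZ_p$, so the $\Ext$ terms in \eqref{eq anderson} vanish. Thus $\pi_{2t+d+1}IT=0$. Serre duality and \eqref{eq KS} give $H$-equivariant isomorphisms
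\begin{equation*}
\pi_{2t+d}IT=\Hom_{\ZZ_p}\bigl(H^d(X',\omega^{-t}),\ZZ_p\bigr)\cong H^0(X',\Omega^d\otimes\omega^t)\cong H^0(X',\delta\otimes\omega^{t+n}).
\end{equation*}
They commute with multiplication by $\pi_{2i}T=H^0(X',\omega^i)$ for $i\gg0$. The operation $\psi^a$ acts on $H^d(X',\omega^{-t})$ by $a^{-t}$, and hence on the dual by $a^t$.

Now $2t+d+(n+1)=2(t+n)$. Put $j=t+n$ and invert $f_\alpha$. The result depends only on the homotopy groups of large degree, so for every $j\in\ZZ$ we obtain
\begin{equation*}
\pi_{2j}J_\alpha\cong H^0(U_\alpha,\delta\otimes\omega^j),\qquad\pi_{2j+1}J_\alpha=0,
\end{equation*}
with $\psi^a$ acting by $a^{j-n}$. In particular, $\pi_*J_\alpha$ is an invertible $\pi_*T_\alpha$-module, so $J_\alpha$ is an invertible $T_\alpha$-module. Lemma \ref{lem zariski} shows that $J$ is invertible. Proposition \ref{prop galois} and \eqref{eq J} then show that $J_K$ is invertible. The formulas for general $b$ follow from the K\"unneth isomorphism.
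\end{proof}

\section{Comparison with a suspension}\label{sec comparison}
We first bound the order of $J_K$. We then show that an automorphism of order $p$ obstructs self-duality, and finally prove the corollaries.

\subsection{The order of the dualizing module}\label{sec order}

\begin{proof}[Proof of Theorem \ref{main1} and Theorem \ref{main2}(1)]
Invertibility was proved in Proposition \ref{prop sheaves}. The rest of the proof has three steps, and $X$ is assumed to be tame in the first two.

\textbf{Step 1.} We bound the length of the spectral sequence. Since $X$ is tame, the direct image to the coarse space $X'/H$ is exact on quasi-coherent sheaves. This space is projective over $\ZZ_p$ with fibers of dimension $d$. Hence $E_2^{s,j}(J^{\otimes b})=0$ for $s>n-1$, and \eqref{eq ss} converges strongly. The differentials of even length vanish, because the homotopy sheaves lie in even degrees. So the only possible differentials on $E^{0,0}$ are the $d_{2k+1}$ with $1\leq k\leq(n-2)/2$.

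\textbf{Step 2.} We construct a permanent cycle. Let $s$ be a trivialization of $\delta^{e_K}$ on $X$, viewed as a class in $E_2^{0,0}(J^{\otimes e_K})$. We claim that $y=s^{w_1\cdots w_{k-1}}$ survives to $E_{2k+1}$ for every $k\geq1$. This is clear for $k=1$. Suppose that it holds for $k$, and put $b=e_Kw_1\cdots w_{k-1}$. For an integer $a$ prime to $p$, the operation $\psi^a$ commutes with
\begin{equation*}
d_{2k+1}:E_{2k+1}^{0,0}(J^{\otimes b})\longrightarrow E_{2k+1}^{2k+1,2k}(J^{\otimes b}).
\end{equation*}
By Proposition \ref{prop sheaves}, it acts on the source by $a^{-bn}$ and on the target by $a^{k-bn}$. Therefore $(a^k-1)\,d_{2k+1}y=0$ for all such $a$. The target is $p$-local, so
\begin{equation}\label{eq killed}
w_k\,d_{2k+1}y=0 .
\end{equation}
Left and right multiplication by $y$ agree on $E_2$, where both are multiplication by a section of a power of $\delta$. So they agree on $E_{2k+1}$. The Leibniz rule gives
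\begin{equation*}
d_{2k+1}(y^{w_k})=w_k\,y^{w_k-1}d_{2k+1}y=0,
\end{equation*}
which proves the claim.

By Step 1, $s^m$ is a permanent cycle. It is represented by an $H$-equivariant map of $T$-modules $T\to J^{\otimes e_Km}$, which induces multiplication by $s^m$ on homotopy sheaves. This map is an equivalence by Lemma \ref{lem zariski}. By Proposition \ref{prop galois} and \eqref{eq J}, we obtain $J_K^{\otimes e_Km}\simeq R$. Under the hypotheses of Theorem \ref{main2}(1) we have $e_K=m=1$, so that $IR\simeq\Sigma^{-n-1}R$.

\textbf{Step 3.} We treat a general level. Applied to $K'$, Step 2 shows that $J$ has finite order in $\Pic(T)$. Thus a power of $J_K$ lies in the kernel of $\Pic(R)\to\Pic(T)$. For a faithful Galois extension with finite group, this kernel is a torsion group by \cite[Theorem E]{MS}. Hence $J_K$ has finite order.
\end{proof}

\subsection{Automorphisms of order $p$}
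Write $I_nY=F(M_nY,I_{\QQ/\ZZ})$ for the Gross--Hopkins dual of a spectrum $Y$, where $I_{\QQ/\ZZ}$ is the Brown--Comenetz spectrum. Let $E_n$ be the Lubin--Tate spectrum of the Honda formal group over $\mathbb F_{p^n}$, and let $C$ be a group of order $p$ of automorphisms of this formal group. We use the following computations, in which the equivalences are equivalences of $E_n^{hC}$-modules.
\begin{enumerate}
\item[(a)] Let $p=2$. Then $(I_nE_n)^{hC}\simeq\Sigma^{n+4}E_n^{hC}$, and $\Sigma E_n^{hC}$ has order $2^{n+2}$ in $\Pic(E_n^{hC})$. This is due to Heard, Li and Shi \cite{HLS}.
\item[(b)] Let $p$ be odd and $n=p-1$. Then $(I_nE_n)^{hC}\simeq\Sigma^{n^2}E_n^{hC}$, by Barthel, Beaudry and Stojanoska \cite[Theorem 1.1]{BBS}. Moreover, $\Sigma E_n^{hC}$ has order $2p^2$ in $\Pic(E_n^{hC})$, by the calculation of Hopkins and Miller; see \cite[Section 2]{HMS}.
\end{enumerate}

The formal groups in \eqref{eq Kn} may be nontrivial forms of the Honda formal group. The next lemma takes care of this point.

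\begin{lemma}\label{lem local}
Let $\Gamma$ be a formal group of height $n$ over a finite field $k$, let $E=E(k,\Gamma)$, and let $C\subset\mathrm{Aut}_k(\Gamma)$ have order $p$. Suppose that $p=2$ or $n=p-1$. Then there is no $C$-equivariant equivalence of $E$-modules $\Sigma^{-n}E\simeq I_nE$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\pi_0E$. The group $\pi_nM_nE=H^n_{\mathfrak m}(\pi_{2n}E)$ is an injective hull of $k$, so its socle is a line over $k$. By Matlis duality, $\pi_*I_nE$ is free of rank one over $\pi_*E$. An element of
\begin{equation*}
\pi_{-n}I_nE=\Hom(\pi_nM_nE,\QQ/\ZZ)
\end{equation*}
is a generator exactly when it is nonzero on the socle. Equivariant $E$-module maps $\Sigma^{-n}E\to I_nE$ are classified by
\begin{equation*}
\pi_{-n}(I_nE)^{hC}=\Hom\bigl(\pi_n(M_nE)_{hC},\QQ/\ZZ\bigr).
\end{equation*}
Hence an equivariant equivalence exists if and only if
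\begin{equation}\label{eq socle}
\text{the socle of $\pi_nM_nE$ has nonzero image in $\pi_n(M_nE)_{hC}$.}
\end{equation}

Condition \eqref{eq socle} makes sense over any perfect field. The spectrum $M_nE(\bar k,\Gamma)$ is obtained from $M_nE$, equivariantly, by base change along the map of spherical Witt vectors $\mathbb S_{W(k)}\to\mathbb S_{W(\bar k)}$. This map is faithfully flat, and base change commutes with homotopy orbits. So \eqref{eq socle} depends only on the pair $(\Gamma,C)$ over $\bar k$. Over $\bar k$ the group $\Gamma$ is isomorphic to the Honda formal group, all of whose automorphisms are defined over $\mathbb F_{p^n}$. We may therefore assume that $E=E_n$.

An equivariant equivalence would give $(I_nE_n)^{hC}\simeq\Sigma^{-n}E_n^{hC}$. By (a) and (b), it would follow that $2^{n+2}$ divides $2n+4$ if $p=2$, and that $2p^2$ divides $n^2+n=p(p-1)$ if $p$ is odd. Both are impossible.
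\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Suppose that $IR\simeq\Sigma^cR$ as $R$-modules.

\textbf{Step 1.} We determine the shift. By \eqref{eq J}, there is an equivariant equivalence $J\simeq\Sigma^{c+n+1}T$. By Proposition \ref{prop sheaves}, the integer $c+n+1=2j$ is even, and $\delta\cong\omega^{-j}$ on $X$. Now $\delta$ is torsion, while $\omega$ is ample on $X'$, whose fibers have positive dimension. Hence $j=0$, so $c=-n-1$ and $\delta$ is trivial.

\textbf{Step 2.} We localize at the points of height $n$. For an $E(n)$-local spectrum $Y$, one has $F(M_nS^0,Y)\simeq L_{K(n)}Y$; see \cite[Sections 6 and 7]{HS}. The homotopy groups of $M_nT=M_nS^0\otimes T$ are torsion, so
\begin{equation*}
F(M_nS^0,IT)\simeq I(M_nT)\simeq\Sigma^{-1}I_nT .
\end{equation*}
Applying $F(M_nS^0,-)$ to $IT\simeq\Sigma^{-n-1}T$ therefore gives an $H$-equivariant equivalence of modules $I_nT\simeq\Sigma^{-n}L_{K(n)}T$. Let $E$ be the factor of \eqref{eq Kn} at a point $x$. We obtain an equivalence of $E$-modules
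\begin{equation}\label{eq local}
I_nE\simeq\Sigma^{-n}E,
\end{equation}
which is equivariant for the inertia group of $x$ in $H$. This group is the automorphism group of the corresponding geometric point of $X$. It acts faithfully on $\widehat\GG_x$ by Lemma \ref{lem aut}.

\textbf{Step 3.} Suppose that $X$ is not tame. We find an automorphism of order $p$ at a point of height $n$. The fixed locus of an element of $H$ is closed in the proper scheme $X'$. So some geometric point above a closed point has an automorphism $g$ of order $p$. By Lemma \ref{lem aut}, we have $1+g+\cdots+g^{p-1}=0$.

If $p=2$, then $g=-1$. Thus $-1\in K$, and $-1$ is an automorphism of every point of $X$. Points of height $n$ exist. Indeed, the locus of height at least $h+1$ is cut out in the locus of height at least $h$ by a section of the ample line bundle $\omega^{p^h-1}$, and the special fiber is projective of dimension $n-1$.

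Now let $p$ be odd, with $n<2p$ and $n\neq2p-2$. The ring $\ZZ_p[\zeta_p]$ acts through $g$ on the connected and \'etale parts of $\GG$ at our point. Their heights are therefore divisible by $p-1$, and the height of the connected part is positive. The hypotheses force $n=p-1$, and the connected part has height $n$.

In both cases, \eqref{eq local} contradicts Lemma \ref{lem local}. Hence $X$ is tame.
\end{proof}

\subsection{Universal coefficients}

\begin{proof}[Proof of Corollary \ref{cor uct}]
By Theorem \ref{main2}(1), we have $F(Y,R)\simeq\Sigma^{n+1}I(R\otimes Y)$. Thus $R^kY=\pi_{-k-n-1}I(R\otimes Y)$, and the sequence is \eqref{eq anderson}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor all}]
Here $R=T$ and $J_K=J$. Let $s$ be a trivialization of $\delta$.

(1) If $h>n$, both sides vanish, so we assume that $h\leq n$. The homotopy groups of $R\otimes Y$ are torsion, so
\begin{equation*}
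I_{\QQ_p/\ZZ_p}(R\otimes Y)\simeq\Sigma I(R\otimes Y)\simeq\Sigma^{-n}J\otimes Y^\vee .
\end{equation*}
It suffices to show that $J\otimes Y^\vee\simeq R\otimes Y^\vee$. By \cite[Section 4]{HS}, there is a generalized Moore spectrum $W=S^0/(p^{i_0},\ldots,v_{h-1}^{i_{h-1}})$ such that the unit map $Y^\vee\to W\otimes Y^\vee$ has a retraction.

The sequence $p,v_1,\ldots,v_{h-1}$ is locally regular on $X$. Hence $\tpi_*(J\otimes W)$ is the quotient of $\tpi_*J$ by $(p^{i_0},\ldots,v_{h-1}^{i_{h-1}})$. The Adams operations act on it by the same scalars as on $\tpi_*J$. Its support has dimension at most $n-h\leq2p-2$.

Consider the image of $s$ in $E_2^{0,0}(J\otimes W)$. For $k<p-1$, the differential $d_{2k+1}$ vanishes on it by the argument for \eqref{eq killed}, since $w_k=1$. For $k\geq p-1$, the target vanishes by the dimension bound. So this class is represented by an element $y\in\pi_0(J\otimes W)$. Together with the retraction, $y$ gives a map of $R$-modules
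\begin{equation*}
R\otimes Y^\vee\longrightarrow J\otimes W\otimes Y^\vee\longrightarrow J\otimes Y^\vee .
\end{equation*}
In $\pi_0(J_\alpha\otimes W)$, the element $y$ is the image of the generator $s|_{U_\alpha}\in\pi_0J_\alpha$. Thus the localization of our map is the equivalence $s|_{U_\alpha}\otimes\mathrm{id}$. We conclude by Lemma \ref{lem zariski}.

(2) Since $p$ is odd, so is $m$. Put $L=J^{\otimes(m+1)/2}$. It has the homotopy sheaves of $R$ by Proposition \ref{prop sheaves}. Since $J^{\otimes m}\simeq R$, we obtain
\begin{equation*}
IL\simeq L^{-1}\otimes_RIR\simeq\Sigma^{-n-1}J^{\otimes(1-m)/2}\simeq\Sigma^{-n-1}L.\qedhere
\end{equation*}
\end{proof}

\end{document}
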